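\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\Ham}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{flushleft}
{\Large\bf The uniqueness problem in inverse scattering\\[0.5ex] for integrable potentials}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
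A real integrable potential $q$ on the line is in general not determined by its reflection coefficient, eigenvalues and norming constants. We prove that one additional real number, for instance $\int q(x)\tanh x\dd x$, always restores uniqueness, which solves a problem going back to Aktosun and Klaus. Potentials with the same scattering data are totally ordered, and they arise from one another by translating a canonical system whose spectral parameter is the inverse energy. An example shows that the additional number can be needed even when no zero-energy solution is square integrable at either end of the line.

\medskip\noindent\textbf{AMS MSC 2020:} 34L25, 34A55, 34B20, 46E22}

\section{Introduction}

The one-dimensional Schr\"odinger equation is the differential equation
\begin{equation}\label{SE}
-y''(x)+q(x)y(x)=k^2y(x),\qquad x\in\R,
\end{equation}
where $k$ is a complex parameter and the potential $q$ is real-valued. If $q$ is integrable, then \eqref{SE} has solutions that behave like plane waves at infinity whenever $k\ne0$. They give rise to the \emph{scattering data} of $q$: the reflection coefficient $R(k)$, $k\in\R\setminus\{0\}$, the negative eigenvalues $-\kappa_n^2$, and their norming constants $c_n$. By the classical theorem of Faddeev and Marchenko, these data determine $q$ within the class of potentials with $\int(1+|x|)|q(x)|\dd x<\infty$; see \cite{Ma,DT}.

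Let us now drop the condition on the first moment. The scattering data are still defined, but the theorem fails. Abraham, DeFacio and Moses \cite{ADM} found two potentials of order $O(x^{-2})$ that have no eigenvalues and the same reflection coefficient. Further examples with inverse square tails were studied in \cite{AN,DS}. For a general integrable potential no explicit model of the behaviour at $k=0$ is available. Eigenvalues may accumulate at $0$, the point $0$ may itself be an eigenvalue, and the Jost solutions may grow faster than every power of $1/k$; cf.\ \cite{Ya82}.

This leads to the following problem: \emph{which additional data restore uniqueness in the class of all integrable potentials?} It is stated as open by Grudsky and Rybkin \cite[\S1]{GR}, who refer to Aktosun and Klaus \cite{AK}. In \cite[\S1]{Ry} Rybkin notes that it is not even known whether some norming constant associated with zero energy could do this. Uniqueness has been proved under additional hypotheses: for reflectionless integrable potentials \cite{HMM}, for a class of Miura potentials, which have no negative eigenvalues \cite{HMP}, and for potentials with finitely many eigenvalues whose Jost solutions satisfy a Hardy space condition and whose reflection coefficient is piecewise continuous with restricted jumps \cite{GR}. For the KdV equation the difficulty is avoided in \cite{Ry} by taking initial data supported on a half-line; see also the preprint \cite{KdV} for square integrable initial data.

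In this paper we solve the problem with no hypothesis other than $q\in L^1(\R)$. Theorem~\ref{order} states that, if $q_1$ and $q_2$ have the same scattering data, then the function
\[
x\mapsto\int_x^\infty\bigl(q_2(y)-q_1(y)\bigr)\dd y
\]
never changes sign. It follows that \emph{one} additional real number determines the potential; see Corollary~\ref{unique}. Theorem~\ref{shift} gives a necessary and sufficient condition for two integrable potentials to have the same data: their Weyl functions must be related by a transfer matrix, of minimal growth, of a canonical system with spectral parameter $-1/k^2$. Theorem~\ref{arc} provides a continuum of potentials with the same data that cannot be told apart by means of eigenfunctions at zero energy, because they have none on either half-line.

Two comments on the method and the scope are in order.
\begin{itemize}
\item[$\triangleright$]
We never determine asymptotics at $k=0$. The two potentials are compared through a matrix function whose only singularity is at zero energy, and we prove that this function or its inverse is a monodromy matrix. The argument follows the pattern of de Branges' proof of his ordering theorem \cite[Theorem~35]{dB} and uses his lemma on pairs of entire functions. The idea that non-uniqueness in inverse scattering is carried by a $J$-inner factor is known for Jacobi and CMV matrices and for the nonlinear Fourier transform; see \cite{VY,TT,GKPY}.
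\item[$\triangleright$]
Our results concern uniqueness and the structure of the ambiguity. We do not characterise the scattering data of integrable potentials, and we do not decide in general which translates in Theorem~\ref{shift} belong to an integrable potential.
\end{itemize}

\section{Reminder about scattering theory}

We collect standard facts about integrable potentials (see, e.g.\ \cite[Chapter~5]{Ya} and \cite[\S2]{HMM}) and derive two simple lemmas about growth at $k=0$.

Let $\mc Q$ be the space of real-valued functions in $L^1(\R)$, and set $\Omega:=\ov{\C_+}\setminus\{0\}$. Throughout the paper the variables $k\in\Omega$, $\lambda$ and $z$ are related by
\[
\lambda=k^2,\qquad z=-1/\lambda.
\]
Inner products are linear in the first argument.

\subsection{Jost solutions and scattering data}

Let $q\in\mc Q$. Equation \eqref{SE} is in the limit point case at $\pm\infty$, and we denote the corresponding self-adjoint operator in $L^2(\R)$ by $H$. For $k\in\Omega$ there are unique solutions $f_\pm(x,k)$ with $e^{\mp ikx}f_\pm(x,k)\to1$ as $x\to\pm\infty$. We write $F_\pm:=(f_\pm,f_\pm')^T$. These vectors are holomorphic in $k\in\C_+$, continuous in $k\in\Omega$, and continuous in $q\in\mc Q$. The Volterra equations for $f_\pm$ yield
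\begin{equation}\label{jost}
\bigl|e^{\mp ikx}f_\pm(x,k)-1\bigr|,\ \Bigl|\frac{e^{\mp ikx}f_\pm'(x,k)}{\pm ik}-1\Bigr|
\le\exp\Bigl(\frac1{|k|}\int_{\pm(y-x)>0}|q(y)|\dd y\Bigr)-1
\end{equation}
and, as $\kappa\to+\infty$,
\begin{equation}\label{high}
e^{\pm\kappa x}f_\pm(x,i\kappa)=1+\frac1{2\kappa}\int_{\pm(y-x)>0}q(y)\dd y+o\Bigl(\frac1\kappa\Bigr),
\qquad \frac{f_\pm'(x,i\kappa)}{f_\pm(x,i\kappa)}=\mp\kappa+o(1).
\end{equation}
The \emph{Weyl functions} $m_\pm(\lambda):=f_\pm'(0,k)/f_\pm(0,k)$ satisfy $\pm\im m_\pm>0$ on $\C_+$. By the Borg--Marchenko theorem, $m_\pm$ determines $q$ on the half-line $\pm x>0$.

Define $a(k)$ by $\det(F_-,F_+)=2ika(k)$. Then $a(k)\to1$ as $|k|\to\infty$. For real $k\neq0$ we have $F_\pm(x,-k)=\ov{F_\pm(x,k)}$, $\det(\ov{F_\pm},F_\pm)=\pm2ik$, and
\begin{equation}\label{ab}
F_-=a\ov{F_+}+bF_+,\qquad |a|^2=1+|b|^2,
\end{equation}
with some $b=b(k)$. The zeros of $a$ in $\C_+$ are simple. They are the points $i\kappa_n$ such that $-\kappa_n^2$ is a negative eigenvalue of $H$. With $c_n:=\|f_+(\cdot,i\kappa_n)\|^{-2}$ we have
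\begin{equation}\label{norming}
F_-(x,i\kappa_n)=\gamma_nF_+(x,i\kappa_n),\qquad a'(i\kappa_n)=-i\gamma_n/c_n,
\end{equation}
where $\gamma_n\in\R\setminus\{0\}$.

\begin{definition}
The \emph{scattering data} of $q\in\mc Q$ consist of the function $R:=b/a$ on $\R\setminus\{0\}$ and the (possibly empty or infinite) family of pairs $(\kappa_n,c_n)$.
\end{definition}

\noindent
Arrange the numbers $\kappa_n$ in decreasing order, and append zeros if there are only finitely many. The resulting sequence belongs to $\ell^1$ by \cite{We}, and the map $q\mapsto(\kappa_n)$ is continuous from $\mc Q$ to $\ell^1$ by \cite{HM}.

\subsection{The eigenfunction expansion}\label{expansion}

The resolvent $(H-\lambda)^{-1}$ has the symmetric integral kernel
\begin{equation}\label{green}
-\frac{f_+(x,k)f_-(y,k)}{2ika(k)},\qquad x\ge y.
\end{equation}
Consider the Hilbert space
\[
\mc H:=L^2\Bigl((0,\infty),\frac{\mathrm dk}{2\pi|a(k)|^2};\C^2\Bigr)\oplus\ell^2\bigl((c_n)\bigr),
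\]
and let $\Lambda$ be multiplication by $k^2$ in the first summand and by $(-\kappa_n^2)$ in the second. Note that $\mc H$ and $\Lambda$ depend only on the scattering data, and that $\ker\Lambda=\{0\}$. For compactly supported $u\in L^2(\R)$ set
\[
\mc Fu:=\Bigl(\int uf_+(\cdot,k),\int uf_-(\cdot,k)\Bigr)_{k>0}\oplus\Bigl(\int uf_+(\cdot,i\kappa_n)\Bigr)_n.
\]
By \eqref{green} and Stone's formula, $\mc F$ extends to a partial isometry from $L^2(\R)$ into $\mc H$ with $\ker\mc F=\ker H$, and $\mc F(H-\lambda)^{-1}=(\Lambda-\lambda)^{-1}\mc F$. The space $\ker H$ has dimension $0$ or $1$.

\subsection{Growth at zero energy}

\begin{definition}
A function $\varphi$ on $\Omega$ is called \emph{tame} if $\log^+|\varphi(k)|=o(1/|k|)$ as $k\to0$. An entire function $\Phi$ of $z$ is called tame if $\Phi(-1/k^2)$ is tame, i.e.\ if $\log^+|\Phi(z)|=o(|z|^{1/2})$ as $z\to\infty$.
\end{definition}

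\noindent
Sums and products of tame functions are tame. We also use the following consequence of Nevanlinna's first main theorem. If two entire functions have at most minimal type with respect to some order, and their quotient is entire, then the quotient has the same property.

\begin{lemma}\label{tame}
Let $q\in\mc Q$ and set $P(z):=\prod_n(1-\kappa_n^2z)$.
\begin{enumerate}
\item[\rm(i)] The functions $F_\pm(x,\cdot)$ are tame, locally uniformly in $x$. In particular, $a$ is tame.
\item[\rm(ii)] The functions $P$ and $P(-1/k^2)/a(k)$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $N$ with $\int_{|y|>N}|q|<\varepsilon$. By \eqref{jost} we have $|F_\pm(\pm N,k)|\le Ce^{\varepsilon/|k|}$ for $|k|\le1$. The transfer matrices of \eqref{SE} between points of a compact interval are bounded for $|k|\le1$. This proves (i).

Set $B(k):=\prod_n\frac{k-i\kappa_n}{k+i\kappa_n}$. We claim that $|a|\ge|B|$ on $\Omega$. If $q$ has compact support, then $B/a$ is meromorphic in $\C$, has no poles in $\C_+$, is bounded by $1$ on $\R\setminus\{0\}$, and tends to $1$ at infinity in $\Omega$. So the claim follows from the maximum principle. For general $q$, apply this to $q\mathbf 1_{[-N,N]}$ and let $N\to\infty$, using that $a(k)$ and $(\kappa_n)\in\ell^1$ depend continuously on $q$.

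Now both $|P|$ and $|P/a|\le|P/B|=\prod_n|1+i\kappa_n/k|^2$ are bounded by $\prod_n(1+\kappa_n/|k|)^2$. This product is tame since $\sum_n\kappa_n<\infty$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\chi$ be continuous and zero-free on $\Omega$, holomorphic in $\C_+$ and unimodular on $\R\setminus\{0\}$, and assume that $\chi(k)\to1$ as $|k|\to\infty$. Suppose that $\Phi(-1/k^2)\chi(k)^{\pm1}$ are both tame for some tame entire function $\Phi\not\equiv0$ that is real on $\R$. Then $\chi\equiv1$.
\end{lemma}

\begin{proof}
The formula $\chi(\ov k):=1/\ov{\chi(k)}$ extends $\chi$ to a zero-free entire function of $w=1/k$. The entire functions $\Phi(-w^2)\chi(1/w)$ and $\Phi(-w^2)$ are of minimal exponential type, and hence so is $\chi(1/w)$. A zero-free function of minimal exponential type is constant.
\end{proof}

\section{Reminder about canonical systems}

The facts in this section are taken from \cite{dB} and \cite[Chapter~5]{Re}. Set
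\[
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
L_\sigma:=\begin{pmatrix}1&0\\\sigma&1\end{pmatrix},\quad\sigma\in\R.
\]
A \emph{Hamiltonian} is a measurable function $\Ham$ on an interval whose values are real, positive semi-definite $2\times2$-matrices with trace $1$. If the interval contains $0$, the \emph{fundamental solution} $Y$ is defined by
\[
\partial_tY(t,z)=zJ\Ham(t)Y(t,z),\qquad Y(0,z)=I.
\]

\begin{definition}
Let $W$ be an entire $2\times2$-matrix function that is real on $\R$ and satisfies $W(0)=I$ and $\det W=1$. Then $W^TJW=J$, and so
\[
K_W(z,\zeta):=\frac{J-W(\zeta)^*JW(z)}{z-\ov\zeta}
\]
is entire in $z$ and $\ov\zeta$. We write $W\in\mc M$ if $K_W(z,z)\ge0$ for all $z\in\C_+$.
\end{definition}

\noindent
The class $\mc M$ is invariant under conjugation with $L_\sigma$. We need three classical results.

\begin{theorem}[Potapov, de Branges]\label{mono}
We have $W\in\mc M$ if and only if $W=Y(t,\cdot)$ for some $t\ge0$ and some Hamiltonian on $[0,t]$. In this case $K_W(z,\zeta)=\int_0^tY(s,\zeta)^*\Ham(s)Y(s,z)\dd s$.
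\end{theorem}

\begin{theorem}[de Branges]\label{inverse}
Let $m$ be holomorphic in $\C_+$ with $\mp\im m>0$. Then there is a Hamiltonian on the half-line $\pm t>0$, unique up to null sets, such that for all $z\in\C_+$ the solution $y=Y(\cdot,z)\binom1{m(z)}$ satisfies $\int_{\pm t>0}y^*\Ham y<\infty$.
\end{theorem}

\begin{lemma}[{de Branges \cite[\S35, Lemma~8]{dB}}]\label{dBlemma}
Let $\Phi_1,\Phi_2$ be entire functions of minimal exponential type such that $\min\{|\Phi_1(z)|,|\Phi_2(z)|\}\le C/|\im z|$ for all non-real $z$. Then one of them vanishes identically.
\end{lemma}

\begin{remark}\label{derivative}
Let $W\in\mc M$. By Theorem~\ref{mono} we have $W'(0)=J\int_0^t\Ham$. This has two consequences.
\begin{enumerate}
\item[(i)] We have $W_{12}'(0)=-\int_0^t\Ham_{22}\le0$. If equality holds, then $\Ham=\operatorname{diag}(1,0)$ a.e., and $W(z)=\bigl(\begin{smallmatrix}1&0\\tz&1\end{smallmatrix}\bigr)$.
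\item[(ii)] If also $W^{-1}\in\mc M$, then $t=0$ and $W=I$, because $(W^{-1})'(0)=-W'(0)$.
\end{enumerate}
\end{remark}

\section{Potentials with the same scattering data}

Objects belonging to a potential $q_j$ carry the index $j$. For $q_1,q_2\in\mc Q$ we set
\[
g(x):=\frac12\int_x^\infty\bigl(q_2(y)-q_1(y)\bigr)\dd y.
\]

\subsection{The connection matrix}

\begin{proposition}\label{conn}
Let $q_1,q_2\in\mc Q$ have the same scattering data. Then $a$, $b$ and $\gamma_n$ are the same for both potentials, and $\int_\R q_1=\int_\R q_2$. For each $x\in\R$ there is a tame entire matrix function $W(x,\cdot)$, real on $\R$, with $W(x,0)=I$ and $\det W=1$, such that
\begin{equation}\label{connect}
F_{\pm,2}(x,k)=L_{-g(x)}W(x,z)F_{\pm,1}(x,k),\qquad k\in\Omega.
\end{equation}
Moreover,
\begin{equation}\label{gW}
\partial_zW_{12}(x,0)=-g(x).
\end{equation}
\end{proposition}

\begin{proof}
The functions $a_1$ and $a_2$ have the same zeros, and $|a_j|^{-2}=1-|R|^2$ on $\R\setminus\{0\}$. By Lemma~\ref{tame} we can apply Lemma~\ref{rigid} with $\chi=a_1/a_2$ and $\Phi=P$. Hence $a_1=a_2$. Then $b_1=b_2$, and the numbers $\gamma_n$ agree by \eqref{norming}.

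Define $M:=(F_{-,2},F_{+,2})(F_{-,1},F_{+,1})^{-1}$. Then $\det M=1$ and
\begin{equation}\label{Mformula}
M=\frac1{2ika}\begin{pmatrix}
f_{-,2}f_{+,1}'-f_{+,2}f_{-,1}'&\ f_{+,2}f_{-,1}-f_{-,2}f_{+,1}\\[0.5ex]
f_{-,2}'f_{+,1}'-f_{+,2}'f_{-,1}'&\ f_{+,2}'f_{-,1}-f_{-,2}'f_{+,1}
\end{pmatrix}.
\end{equation}
By \eqref{norming} the four numerators vanish at $i\kappa_n$, so $M$ is holomorphic in $k\in\C_+$. For real $k\ne0$, relation \eqref{ab} shows that $M$ maps $\ov{F_{+,1}}$ to $\ov{F_{+,2}}$. Therefore $M(k)=\ov{M(k)}=M(-k)$. It follows that $M=M(x,\lambda)$ is holomorphic in $\lambda\in\C\setminus\{0\}$ and real for real $\lambda$.

By \eqref{jost}, as $|k|\to\infty$, the diagonal entries of $M$ tend to $1$, while $M_{12}=O(k^{-2})$ and $M_{21}=O(1)$. Thus $M$ is an entire function of $z$, and its value at $z=0$ is $L_\sigma$ for some real $\sigma$. The function $PM$ is tame by Lemma~\ref{tame}, and hence so is $M$.

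Write $M_{12}=\beta/\lambda+O(\lambda^{-2})$ and take $k=i\kappa$ with $\kappa\to\infty$. The first row of $F_{\pm,2}=MF_{\pm,1}$ and the second relation in \eqref{high} give
\[
f_{\pm,2}/f_{\pm,1}=1\pm\beta/\kappa+o(1/\kappa).
\]
The first relation in \eqref{high} now shows that $\beta=g(x)$ and $-\beta=\frac12\int_{-\infty}^x(q_2-q_1)$. In particular, $\int_\R q_1=\int_\R q_2$. Dividing the second row by the first we obtain
\[
\frac{f_{+,2}'}{f_{+,2}}=\frac{\sigma-\kappa+o(1)}{1+\beta/\kappa+o(1/\kappa)}=-\kappa+\sigma+\beta+o(1).
\]
Hence $\sigma=-g(x)$ by \eqref{high}. The function $W:=L_{g(x)}M$ has all the asserted properties.
\end{proof}

\subsection{The ordering theorem}

We can now state our main result.

\begin{theorem}\label{order}
Let $q_1,q_2\in\mc Q$ be distinct and have the same scattering data, and let $W$ be as in Proposition~\ref{conn}. Then exactly one of the following alternatives holds:
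\begin{enumerate}
\item[\rm(i)] $W(x,\cdot)\in\mc M$ and $g(x)\ge0$ for all $x\in\R$;
\item[\rm(ii)] $W(x,\cdot)^{-1}\in\mc M$ and $g(x)\le0$ for all $x\in\R$.
\end{enumerate}
Moreover, the zeros of $g$ are isolated, and $W(x,\cdot)\not\equiv I$ for every $x$.
\end{theorem}

\begin{corollary}\label{unique}
A potential $q\in\mc Q$ is uniquely determined by its scattering data together with either one of the following numbers:
\begin{enumerate}
\item[\rm(i)] $\int_\R q(x)\omega(x)\dd x$, where $\omega$ is a fixed bounded, continuous, monotone and non-constant function;
\item[\rm(ii)] $\int_0^\infty|f_+(x,k_0)|^2\dd x$, where $k_0\in\C_+$ is fixed and $k_0^2\notin\R$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{order} says that the potentials with given scattering data are totally ordered by pointwise comparison of $\int_x^\infty q$. There may be infinitely many eigenvalues, the norming constants are arbitrary, and $0$ may be an eigenvalue of one or both operators. The number in Corollary~\ref{unique}\,(ii) has the form of one more norming constant, taken on a half-line and at a non-real energy.
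\end{remark}

The proof rests on two lemmas. For these we fix $q_1,q_2\in\mc Q$ with the same scattering data and a point $x_0\in\R$. Let $\mc D_+$ and $\mc D_-$ be the sets of real continuous functions with compact support in $(x_0,\infty)$ and $(-\infty,x_0)$ respectively. For $u\in\mc D_+$, $v\in\mc D_-$ and $i,j\in\{1,2\}$ we define
\begin{align*}
G_{ij}(u,v)&:=-\frac{\lambda}{2\mathrm ika(k)}\int uf_{+,i}(\cdot,k)\int vf_{-,j}(\cdot,k),\\
C_{ij}(u,v)&:=\lambda\bigl\langle(\Lambda-\lambda)^{-1}\mc F_iu,\mc F_jv\bigr\rangle,\\
E_{ij}(u,v)&:=G_{ij}(u,v)-C_{ij}(u,v),
\end{align*}
where $\mathrm i$ is the imaginary unit. We regard these as functions of $z\in\C\setminus\R$. Further, we set
\[
\beta_{ij}(u,v):=\langle\mc F_iu,\mc F_jv\rangle.
\]
By \eqref{green} we have $G_{jj}(u,v)=\lambda\langle(H_j-\lambda)^{-1}u,v\rangle$. Since $|\lambda|/|\im\lambda|=|z|/|\im z|$, it follows that
\begin{equation}\label{bound}
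|G_{jj}(u,v)|,\ |C_{ij}(u,v)|\le\|u\|\,\|v\|\,\frac{|z|}{|\im z|}.
\end{equation}
The product form of $G_{ij}$ yields the identity
\begin{equation}\label{rankone}
G_{12}(u,v)\,G_{21}(\tilde u,\tilde v)=G_{11}(u,\tilde v)\,G_{22}(\tilde u,v),
\qquad u,\tilde u\in\mc D_+,\ v,\tilde v\in\mc D_-.
\end{equation}

\begin{lemma}\label{entire}
Each $E_{ij}(u,v)$ extends to a tame entire function of $z$, whose value at $z=0$ is $\beta_{ij}(u,v)$.
\end{lemma}

\begin{proof}
Write $u_\pm:=\int uf_{\pm,i}$ and $v_\pm:=\int vf_{\pm,j}$. For $k>0$ we have $u_-=a\ov{u_+}+bu_+$ and $v_-=a\ov{v_+}+bv_+$, with the same coefficients $a$ and $b$. Inserting these relations and using $|a|^2=1+|b|^2$ we find
\[
\frac{u_+v_-}{a}+\ov{\Bigl(\frac{u_+v_-}{a}\Bigr)}=\frac{u_+\ov{v_+}+u_-\ov{v_-}}{|a|^2}.
\]
The function $G_{ij}/\lambda$ has continuous boundary values on both sides of the half-line $\lambda>0$. By the last identity, its jump there equals
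\[
2\pi\mathrm i\cdot\frac{u_+\ov{v_+}+u_-\ov{v_-}}{4\pi k|a|^2}.
\]
The second factor is the density on $(0,\infty)$ of the measure whose Cauchy transform is $C_{ij}/\lambda$. Cauchy's formula, applied to the two halves of a small disc, shows that $E_{ij}$ is holomorphic across $\lambda>0$. By \eqref{norming}, the functions $G_{ij}/\lambda$ and $C_{ij}/\lambda$ have the same principal part $c_nu_+(\mathrm i\kappa_n)v_+(\mathrm i\kappa_n)/(-\kappa_n^2-\lambda)$ at $-\kappa_n^2$. Hence $E_{ij}$ is holomorphic in $\lambda\in\C\setminus\{0\}$.

For the estimates we use the following observation. If $\varphi$ is holomorphic on a closed disc of radius $1$ and satisfies $|\varphi(\zeta)|\le A(1+1/|\im\zeta|)$ there, then $|\varphi|\le CA$ at the centre, with an absolute constant $C$. This is the sub-mean value inequality for $\log|\varphi|$.

For large $|\lambda|$ we have $G_{ij}=O(|\lambda|^{1/2})$ by \eqref{jost}. Together with \eqref{bound} and the observation, this gives $E_{ij}=O(|\lambda|)$. As $\lambda\to-\infty$, the function $G_{ij}$ tends to $0$ exponentially, since the supports of $u$ and $v$ are separated, and $C_{ij}\to-\beta_{ij}$. So the singularity at $z=0$ is removable, and the value there is $\beta_{ij}$.

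Finally, Lemma~\ref{tame} and \eqref{bound} show that $|PE_{ij}|\le e^{o(|z|^{1/2})}(1+1/|\im z|)$ as $z\to\infty$. By the observation $PE_{ij}$ is tame, and hence so is $E_{ij}$.
\end{proof}

\begin{lemma}\label{contraction}
After interchanging $q_1$ and $q_2$ if necessary, there is a contraction $V$ in $L^2(x_0,\infty)$ such that
\begin{equation}\label{Vf}
\int_{x_0}^\infty(Vu)f_{+,2}(\cdot,k)=\int_{x_0}^\infty uf_{+,1}(\cdot,k),\qquad u\in L^2(x_0,\infty),\ k\in\C_+.
\end{equation}
\end{lemma}

\begin{proof}
We proceed in three steps.

\smallskip\noindent$\triangleright$ \emph{One of the two families $E_{12}$, $E_{21}$ consists of constants.}
Let $u,\tilde u\in\mc D_+$ and $v,\tilde v\in\mc D_-$. By \eqref{rankone} and \eqref{bound},
\[
\min\bigl\{|G_{12}(u,v)|,|G_{21}(\tilde u,\tilde v)|\bigr\}\le C\frac{|z|}{|\im z|}.
\]
Using \eqref{bound} again, and $1\le|z|/|\im z|$, we see that the tame entire functions
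\[
\frac{E_{12}(u,v)-\beta_{12}(u,v)}{z}\qquad\text{and}\qquad\frac{E_{21}(\tilde u,\tilde v)-\beta_{21}(\tilde u,\tilde v)}{z}
\]
satisfy the hypothesis of Lemma~\ref{dBlemma}. So one of them vanishes identically. The pairs $(u,v)$ and $(\tilde u,\tilde v)$ are independent of each other. After interchanging the indices if necessary, we therefore have
\begin{equation}\label{const}
E_{12}(u,v)\equiv\beta_{12}(u,v)\qquad\text{for all }u\in\mc D_+,\ v\in\mc D_-.
\end{equation}

\smallskip\noindent$\triangleright$ \emph{The form $\beta_{12}$.}
We show that, possibly after another interchange, \eqref{const} holds and
\begin{equation}\label{D}
\beta_{12}(u,v)=-\langle Du,v\rangle,
\end{equation}
where $D$ is a contraction in $L^2(\R)$ that vanishes on $(\ker H_1)^\perp$ and has its range in $\ker H_2$. If $\beta_{12}=0$, we take $D=0$.

Assume that $\beta_{12}(u,v)\ne0$ for some pair $(u,v)$. Let $\Pi_j$ be the orthogonal projection onto $\ker H_j$, and let $z\to\pm\mathrm i\infty$. By the spectral theorem, $C_{ij}\to0$ and $G_{jj}\to-\langle\Pi_j\,\cdot\,,\cdot\,\rangle$. By \eqref{const}, $G_{12}\to\beta_{12}$. Now \eqref{rankone} shows that each $G_{21}(\tilde u,\tilde v)$ has a finite limit. Thus $E_{21}(\tilde u,\tilde v)$ is bounded on the imaginary axis. Since its order is at most $\frac12$, it is constant by the Phragm\'en--Lindel\"of principle. So \eqref{const} also holds with the indices interchanged. Passing to the limit in \eqref{rankone} we obtain
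\begin{equation}\label{limit}
\beta_{12}(u,v)\,\beta_{21}(\tilde u,\tilde v)=\langle\Pi_1u,\tilde v\rangle\langle\Pi_2\tilde u,v\rangle
\end{equation}
for all $u,\tilde u,v,\tilde v$.

If $\beta_{21}=0$, we interchange the indices and take $D=0$. Otherwise both projections are non-zero, say $\Pi_j=\langle\cdot,\psi_j\rangle\psi_j$ with real normalised $\psi_j$. Then \eqref{limit} implies that, for some $\theta\ne0$,
\[
\beta_{12}(u,v)=-\theta\langle u,\psi_1\rangle\langle\psi_2,v\rangle,\qquad
\beta_{21}(\tilde u,\tilde v)=-\theta^{-1}\langle\tilde u,\psi_2\rangle\langle\psi_1,\tilde v\rangle.
\]
We number the potentials so that $|\theta|\le1$ and take $D:=\theta\langle\cdot,\psi_1\rangle\psi_2$.

\smallskip\noindent$\triangleright$ \emph{Construction of $V$.}
The contraction $\mc F_2^*\mc F_1$ vanishes on $\ker H_1$, and its range is orthogonal to $\ker H_2$. Hence $V:=\mc F_2^*\mc F_1+D$ is a contraction in $L^2(\R)$. By \eqref{D} we have $\langle Vu,v\rangle=0$ for all $u\in\mc D_+$ and $v\in\mc D_-$. So $V$ leaves $L^2(x_0,\infty)$ invariant. Since $\lambda(H_2-\lambda)^{-1}D=-D$, relations \eqref{D} and \eqref{const} give
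\[
\lambda\bigl\langle(H_2-\lambda)^{-1}Vu,v\bigr\rangle=C_{12}(u,v)+\beta_{12}(u,v)=G_{12}(u,v).
\]
By \eqref{green} the left-hand side equals $-\frac\lambda{2\mathrm ika}\int(Vu)f_{+,2}\int vf_{-,2}$. Choosing $v$ with $\int vf_{-,2}\ne0$ we obtain \eqref{Vf} for $u\in\mc D_+$ and non-real $\lambda$. The general case follows by linearity and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
For $k,k'\in\C_+$ with $\lambda\ne\ov{\lambda'}$, Lagrange's identity reads
\[
\int_x^\infty f_+(\cdot,k)\ov{f_+(\cdot,k')}=-\frac{F_+(x,k')^*JF_+(x,k)}{\lambda-\ov{\lambda'}}.
\]
We have $L_\sigma^TJL_\sigma=J$ and $\lambda-\ov{\lambda'}=(z-\ov{z'})/(z\ov{z'})$. So \eqref{connect} yields, for all $k,k'\in\C_+$,
\begin{equation}\label{kernel}
\int_x^\infty\Bigl(f_{+,2}(\cdot,k)\ov{f_{+,2}(\cdot,k')}-f_{+,1}(\cdot,k)\ov{f_{+,1}(\cdot,k')}\Bigr)
=z\ov{z'}\,F_{+,1}(x,k')^*K(z,z')F_{+,1}(x,k),
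\end{equation}
where $K:=K_{W(x,\cdot)}$.

Fix $x=x_0$ and assume that Lemma~\ref{contraction} holds without interchange. By \eqref{Vf} and duality,
\[
\Bigl\|\sum_r\alpha_rf_{+,1}(\cdot,k_r)\Bigr\|_{L^2(x_0,\infty)}\le\Bigl\|\sum_r\alpha_rf_{+,2}(\cdot,k_r)\Bigr\|_{L^2(x_0,\infty)}
\]
for all finite families $\alpha_r\in\C$, $k_r\in\C_+$. Thus the right-hand side of \eqref{kernel} is a positive semi-definite kernel on $\C_+$, and by continuity on $\Omega$.

For $k>0$ the points $\pm k$ correspond to the same $z<0$, and the vectors $F_{+,1}(x_0,\pm k)$ span $\C^2$. Hence the matrix kernel $K$ is positive semi-definite on $(-\infty,0)$. Taking limits of divided differences, we see that the block matrix of Taylor coefficients of $K$ at $(-1,-1)$ is positive semi-definite. The Taylor series converges everywhere, so $K(z,z)\ge0$ for all $z$. This means that $W(x_0,\cdot)\in\mc M$.

Interchanging $q_1$ and $q_2$ replaces $W$ by $L_{-g}W^{-1}L_g$. So in the other case we obtain $W(x_0,\cdot)^{-1}\in\mc M$. Therefore the sets
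\[
X_\pm:=\bigl\{x\in\R: W(x,\cdot)^{\pm1}\in\mc M\bigr\}
\]
cover $\R$. They are closed, since $W(x,z)$ is continuous in $x$. By \eqref{gW} and Remark~\ref{derivative}\,(i) we have $\pm g\ge0$ on $X_\pm$.

Suppose that $g(x_0)=0$. Then Remark~\ref{derivative}\,(i) shows that the matrix $M=L_{-g}W$ has the form
\[
M(x_0,\lambda)=\begin{pmatrix}1&0\\s/\lambda&1\end{pmatrix}
\]
with some $s\in\R$. Let $T_j(x,\lambda)$ be the transfer matrix of \eqref{SE} for $q_j$ from $x_0$ to $x$; it is entire in $\lambda$. By \eqref{connect} we have $M(x,\lambda)=T_2(x,\lambda)M(x_0,\lambda)T_1(x,\lambda)^{-1}$. By \eqref{gW}, the number $g(x)$ is the residue of $M_{12}(x,\cdot)$ at $\lambda=0$. Hence
\[
g=-s\,y_1y_2,
\]
where $y_j''=q_jy_j$, $y_j(x_0)=0$ and $y_j'(x_0)=1$. Since $q_1\ne q_2$, we must have $s\ne0$. It follows that the zeros of $g$ are isolated and that $W(x,\cdot)\not\equiv I$ for every $x$. By Remark~\ref{derivative}\,(ii) the sets $X_+$ and $X_-$ are disjoint. As $\R$ is connected, one of them equals $\R$.
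\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
Let $q_1\neq q_2$ have the same scattering data, numbered so that alternative (i) of Theorem~\ref{order} holds. By Proposition~\ref{conn}, $g$ tends to $0$ at $\pm\infty$. Integration by parts gives
\[
\int_\R(q_2-q_1)\omega=2\int_\R g\dd\omega.
\]
This is non-zero, because $g>0$ outside a countable set and $\mathrm d\omega$ is a non-zero measure of one sign without atoms.

For (ii), write $W(0,\cdot)=Y(t,\cdot)$ as in Theorem~\ref{mono}. Then $t>0$ since $W(0,\cdot)\not\equiv I$. Set $z_0:=-1/k_0^2$, $F:=F_{+,1}(0,k_0)$ and $y:=Y(\cdot,z_0)F$. By \eqref{kernel} the two numbers in (ii) differ by $|z_0|^2\int_0^ty^*\Ham y$. If this were zero, then $\Ham y=0$ a.e., so that $y\equiv F$ and $\Ham F=\Ham\ov F=0$ a.e. The vectors $F$ and $\ov F$ are linearly independent because $m_{+,1}(k_0^2)\notin\R$. This contradicts $\operatorname{tr}\Ham=1$.
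\end{proof}

\subsection{Description by a canonical system}

\begin{definition}
Let $q\in\mc Q$. We denote by $\Ham_q$ the Hamiltonian on $\R$ that corresponds, by Theorem~\ref{inverse}, to $m_-(-1/z)$ on $(0,\infty)$ and to $m_+(-1/z)$ on $(-\infty,0)$. Its fundamental solution is denoted by $Y_q$.
\end{definition}

\noindent
The next theorem shows that every ambiguity in the inverse problem is a translation along this system.

\begin{theorem}\label{shift}
Two potentials $q,\tilde q\in\mc Q$ have the same scattering data if and only if there exist $t,\sigma\in\R$ such that $Y:=Y_q(t,\cdot)$ is tame and, for both signs,
\begin{equation}\label{moebius}
\tilde m_\pm(\lambda)=\sigma+\frac{Y_{21}(z)+Y_{22}(z)m_\pm(\lambda)}{Y_{11}(z)+Y_{12}(z)m_\pm(\lambda)},\qquad\lambda\in\C_+.
\end{equation}
\end{theorem}

\begin{proof}
Assume that the data agree. If $\tilde q=q$, take $t=\sigma=0$. Otherwise apply Proposition~\ref{conn} with $q_1=q$ and $q_2=\tilde q$. It gives \eqref{moebius} with the tame function $W:=W(0,\cdot)$ in place of $Y$, and with $\sigma=-g(0)$. By Theorem~\ref{order}, $W$ or $W^{-1}$ belongs to $\mc M$.

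In the first case $W$ is the monodromy matrix of a Hamiltonian on some interval $[0,t]$. Continue this Hamiltonian to the right of $t$ by the one that corresponds to $\tilde m_-(-1/z)-\sigma$. By \eqref{moebius} the resulting Hamiltonian on $(0,\infty)$ corresponds to $m_-(-1/z)$. By the uniqueness in Theorem~\ref{inverse} it equals $\Ham_q$, and so $W=Y_q(t,\cdot)$. In the second case $W^{-1}$ is the monodromy matrix of a Hamiltonian on some interval $[t,0]$. We continue it to the left using $\tilde m_+(-1/z)-\sigma$ and reach the same conclusion.

Conversely, assume \eqref{moebius} and set $M:=L_\sigma Y$. All Jost vectors below are taken at $x=0$. By analytic continuation, the non-zero vectors $MF_\pm$ and $\tilde F_\pm$ are linearly dependent for all $k\in\Omega$. Thus
\[
MF_\pm=\chi_\pm\tilde F_\pm
\]
with functions $\chi_\pm$ that are continuous and zero-free on $\Omega$ and holomorphic in $\C_+$.

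For real $k$ the matrix $M$ is real with determinant $1$. Since $\det(\ov{F_\pm},F_\pm)=\pm2ik$ for both potentials, we get $|\chi_\pm|=1$ there. As $|k|\to\infty$ we have $M_{11}\to1$ and $M_{12}=O(k^{-2})$, so $\chi_\pm\to1$ by \eqref{jost}. Finally,
\[
2ik\tilde a\,\chi_+=\det(\tilde F_-,MF_+),\qquad 2ika\,\chi_+^{-1}=\det(F_-,M^{-1}\tilde F_+),
\]
and similar identities hold for $\chi_-$. By Lemma~\ref{tame} we may apply Lemma~\ref{rigid} with $\Phi=P\tilde P$, which gives $\chi_\pm\equiv1$.

Hence $\tilde F_\pm=MF_\pm$. It follows that $a$, $b$ and $\gamma_n$ are the same for $q$ and $\tilde q$. By \eqref{norming} so are the norming constants.
\end{proof}

\subsection{An example}

Suppose that $\psi''=q\psi$ and that $\psi$ is square integrable near one end of the line. Then the double commutation method (see, e.g.\ \cite{GT}) can be applied at zero energy. One might expect that all non-uniqueness is caused by such solutions, so that their norms could serve as additional data. We show that this is not the case.

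\begin{theorem}\label{arc}
There is a continuous map $[0,1]\ni t\mapsto q_t\in\mc Q$ with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $\int_0^\infty q_t=2(1-t)$; in particular, the potentials $q_t$ are distinct.
\item[\rm(ii)] All $q_t$ have the same reflection coefficient and no negative eigenvalues.
\item[\rm(iii)] For every $t$, no non-trivial solution of $y''=q_ty$ is square integrable near $+\infty$ or near $-\infty$.
\end{enumerate}
\end{theorem}

\noindent
We construct $q_t$ as a limit of finitely many commutations on each half-line. For $l\ge0$ and $s\in\R$ set
\[
Z_{l,s}(z):=I+lz\begin{pmatrix}s&-1\\s^2&-s\end{pmatrix}.
\]
Then
\begin{equation}\label{Z}
\det Z_{l,s}=1,\qquad Z_{l,s}Z_{l',s}=Z_{l+l',s},\qquad Z_{l,s+\sigma}L_\sigma=L_\sigma Z_{l,s}.
\end{equation}
The \emph{solution with slope $s$} for a potential $p$ is the solution of $\psi''=p\psi$ with $\psi(0)=1$ and $\psi'(0)=s$. If it is positive on $[0,\infty)$, then so is every solution with larger slope. We call a triple $(p,l,s)$ \emph{admissible} if $p\in L^1(0,\infty)$ is real, $l\ge0$, and the solution with slope $s$ is positive on $[0,\infty)$.

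\begin{lemma}\label{commute}
Let $(p,l,s)$ be admissible, let $\psi$ be the solution with slope $s$, and set
\[
\tau(x):=1+l\int_0^x\psi^2,\qquad h:=\frac{\tau'}\tau,\qquad\tilde p:=p-2h'.
\]
\begin{enumerate}
\item[\rm(i)] We have $\tilde p\in L^1(0,\infty)$ and $\int\tilde p=\int p+2l$. The map $(p,l,s)\mapsto\tilde p$ is continuous from the set of admissible triples into $L^1(0,\infty)$.
\item[\rm(ii)] The positive function $\tilde\psi:=\psi/\tau$ is the solution with slope $s-l$ for $\tilde p$. If $l>0$ and $\psi\notin L^2(0,\infty)$, then $\int_0^\infty\tilde\psi^2=1/l$.
\item[\rm(iii)] The Jost vectors satisfy $\tilde F_+(0,k)=L_{-l}Z_{l,s}(z)F_+(0,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r:=\psi'/\psi$ satisfies $r'+r^2=p$. Suppose that $\rho(x):=\int_0^xr^2$ is unbounded. Then $r=s+\int_0^xp-\rho\le-\rho/2$ for large $x$. So $\rho'\ge\rho^2/4$, and $\rho$ blows up at a finite point, which is impossible. Hence $r\in L^2$, $r'\in L^1$, $r(\infty)=0$, and $\|r\|^2=s+\int p$.

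We have $h\ge0$, $h(0)=l$ and $h'=2rh-h^2$. Therefore
\[
\int_0^xh^2\le l+2\int_0^xrh\le l+2\|r\|^2+\frac12\int_0^xh^2.
\]
Thus $h\in L^2$, $h'\in L^1$ and $h(\infty)=0$. This gives $\tilde p\in L^1$ and $\int\tilde p=\int p+2l$.

The function $\tilde r:=\tilde\psi'/\tilde\psi=r-h$ satisfies $\tilde r'+\tilde r^2=\tilde p$ and $\tilde r(0)=s-l$. Together with $l\tilde\psi^2=-(1/\tau)'$ this proves (ii). It also shows that $\|\tilde r\|^2=s+l+\int p$.

Along a convergent sequence of admissible triples, the functions $r$ and $\tilde r$ converge locally uniformly, and their $L^2$-norms converge to the norms of the limits. So they converge in $L^2$. Then $h=r-\tilde r$ converges in $L^2$, and $h'=2rh-h^2$ converges in $L^1$. This completes the proof of (i).

If $y$ solves \eqref{SE} for $p$, differentiation shows that $\tilde y:=y+\frac h\lambda(y'-ry)$ solves \eqref{SE} for $\tilde p$, and that $\tilde y'=y'+\frac{hr}\lambda(y'-ry)-h\tilde y$. Since $h$ and $r$ vanish at infinity, $y=f_+$ gives $\tilde y=\tilde f_+$. Evaluation at $x=0$ yields (iii).
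\end{proof}

\noindent
By reflection, the lemma has a version on $(-\infty,0)$. There smaller slopes preserve positivity, the new slope is $s+l$, and $\tilde F_-(0,k)=L_lZ_{l,s}(z)^{-1}F_-(0,k)$.

\begin{proof}[Proof of Theorem~\ref{arc}]
We first treat finitely many commutations and then pass to a limit.

\smallskip\noindent$\triangleright$ \emph{Finitely many steps.}
Let $N\in\mathbb N$ and $1\ge\phi_1\ge\dots\ge\phi_N\ge0$. For $0\le t\le t'\le1$ set
\[
Z[t,t']:=Z_{l_1,\phi_1}\cdots Z_{l_N,\phi_N},
\]
where $l_j$ is the length of $[t,t']\cap[\frac{j-1}N,\frac jN]$. For $t\in[0,1]$ we define a potential $q_t^\phi$ as follows.

On $(0,\infty)$ start from the zero potential and apply Lemma~\ref{commute} for $j=N,\dots,1$, with
\[
l=\bigl|[t,1]\cap[\tfrac{j-1}N,\tfrac jN]\bigr|,\qquad s=\phi_j+\max\{t,\tfrac jN\}-1.
\]
On $(-\infty,0)$ start from the zero potential and apply the reflected lemma for $j=1,\dots,N$, with
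\[
l=\bigl|[0,t]\cap[\tfrac{j-1}N,\tfrac jN]\bigr|,\qquad s=\phi_j+\min\{t,\tfrac{j-1}N\}-1.
\]
The first slopes are $\phi_N\ge0$ on the right and $\phi_1-1\le0$ on the left. Hence Lemma~\ref{commute}\,(ii) and the monotonicity of $\phi$ show that all steps are admissible. They also show that, for $t\in[\frac{j-1}N,\frac jN]$, the solution with slope $\phi_j+t-1$ for $q_t^\phi$ is positive on all of $\R$. So $q_t^\phi$ has no negative eigenvalues.

By Lemma~\ref{commute}\,(i), the map $(t,\phi)\mapsto q_t^\phi\in\mc Q$ is continuous and $\int_0^\infty q_t^\phi=2(1-t)$. By Lemma~\ref{commute}\,(iii) and \eqref{Z}, the Jost vectors of $q_t^\phi$ at $x=0$ are
\begin{equation}\label{family}
F_+=L_{t-1}Z[t,1]\binom1{ik},\qquad F_-=L_{t-1}Z[0,t]^{-1}L_1\binom1{-ik}.
\end{equation}
Since $Z[t,1]=Z[0,t]^{-1}Z[0,1]$, both vectors are obtained from vectors independent of $t$ by applying the matrix $L_{t-1}Z[0,t]^{-1}$. For real $k$ this matrix is real and has determinant $1$. So $a$ and $b$ do not depend on $t$.

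If we replace $N$ by $2N$ and repeat each $\phi_j$ twice, then \eqref{family} does not change. By the Borg--Marchenko theorem neither does $q_t^\phi$.

\smallskip\noindent$\triangleright$ \emph{A lower bound for solutions.}
Assume that $\phi_1>\dots>\phi_N$. We claim that every real solution of $y''=q_t^\phi y$ with $y(0)^2+y'(0)^2=1$ satisfies
\begin{equation}\label{lower}
\int_0^\infty y^2\ge\frac N2,\qquad\int_{-\infty}^0y^2\ge\frac N2.
\end{equation}
Consider the right half-line. If $t=1$, the potential vanishes there and the integral is infinite. Let $t<1$. In each step with $l>0$ the solution $\psi$ is not in $L^2(0,\infty)$. In the first step this is clear. In a later step, the preceding one has produced a square integrable solution with a different slope, and the limit point case prevails.

The last step with $l>0$ therefore yields a solution $\tilde\psi$ with $\int_0^\infty\tilde\psi^2=1/l\ge N$, $\tilde\psi(0)=1$ and $|\tilde\psi'(0)|\le1$. Every solution in $L^2(0,\infty)$ is a multiple of $\tilde\psi$. This proves the first inequality in \eqref{lower}, and the second is proved in the same way.

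\smallskip\noindent$\triangleright$ \emph{Passage to the limit.}
Let $\mc O_n$ be the set of those $q\in\mc Q$ for which both integrals in \eqref{lower} exceed $2^{n-2}$ for every real solution of $y''=qy$ with $y(0)^2+y'(0)^2=1$. The integrals are lower semicontinuous in $q$ and the initial values, and the unit circle is compact. Hence $\mc O_n$ is open.

We choose inductively strictly decreasing tuples $\phi^{(n)}$ of length $2^n$ and numbers $\delta_n>0$. Write $q_t^{(n)}:=q_t^{\phi^{(n)}}$, and start with any such tuple $\phi^{(1)}$. Given $\phi^{(n)}$, the compact set $\{q_t^{(n)}:t\in[0,1]\}$ lies in $\mc O_n$ by \eqref{lower}. Choose $\delta_n$ so small that the closed $\delta_n$-neighbourhood of this set lies in $\mc O_n$, and that $\delta_n\le\delta_{n-1}/2$ if $n>1$. Then repeat each entry of $\phi^{(n)}$ twice and perturb the result to a strictly decreasing tuple $\phi^{(n+1)}$ with entries in $[0,1]$. By uniform continuity this can be done so that
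\[
\sup_t\bigl\|q_t^{(n+1)}-q_t^{(n)}\bigr\|_{L^1}\le\delta_n/2.
\]
The limit $q_t:=\lim_nq_t^{(n)}$ exists uniformly in $t$, and $\|q_t-q_t^{(n)}\|_{L^1}\le\delta_n$. Thus $t\mapsto q_t$ is continuous and $q_t\in\bigcap_n\mc O_n$, which proves (iii). Properties (i) and (ii) pass to the limit, because $a(k)$, $b(k)$ and $(\kappa_n)$ depend continuously on the potential.
\end{proof}

\begin{thebibliography}{GKPY}\small
\bibitem[ADM]{ADM} P.\,B. Abraham, B. DeFacio, H.\,E. Moses, Two distinct local potentials with no bound states can have the same scattering operator: a nonuniqueness in inverse spectral transformations, \emph{Phys. Rev. Lett.} 46 (1981).
\bibitem[AK]{AK} T. Aktosun, M. Klaus, Inverse theory: problem on the line, in: \emph{Scattering} (E.\,R. Pike, P.\,C. Sabatier, eds.), Academic Press, 2001.
\bibitem[AN]{AN} T. Aktosun, R.\,G. Newton, Non-uniqueness in the one-dimensional inverse scattering problem, \emph{Inverse Problems} 1 (1985).
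\bibitem[dB]{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem[DS]{DS} A. Degasperis, P.\,C. Sabatier, Extension of the one-dimensional scattering theory, and ambiguities, \emph{Inverse Problems} 3 (1987).
\bibitem[DT]{DT} P. Deift, E. Trubowitz, Inverse scattering on the line, \emph{Comm. Pure Appl. Math.} 32 (1979).
\bibitem[GT]{GT} F. Gesztesy, G. Teschl, On the double commutation method, \emph{Proc. Amer. Math. Soc.} 124 (1996).
\bibitem[GKPY]{GKPY} L. Golinskii, A. Kheifets, F. Peherstorfer, P. Yuditskii, Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H o and strong Szeg\H o theorems, arXiv:1008.3284.
\bibitem[GR]{GR} S. Grudsky, A. Rybkin, The inverse scattering transform for weak Wigner--von Neumann type potentials, \emph{Nonlinearity} 35 (2022), 2175--2191.
\bibitem[HMM]{HMM} R. Hryniv, B. Melnyk, Ya. Mykytyuk, Inverse scattering for reflectionless Schr\"odinger operators with integrable potentials and generalized soliton solutions for the KdV equation, \emph{Ann. Henri Poincar\'e} 22 (2021); arXiv:2006.12782.
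\bibitem[HM]{HM} R. Hryniv, Ya. Mykytyuk, On the first trace formula for Schr\"odinger operators, \emph{J. Spectr. Theory} 11 (2021); arXiv:2006.12206.
\bibitem[HMP]{HMP} R. Hryniv, Ya. Mykytyuk, P. Perry, Inverse scattering on the line for Schr\"odinger operators with Miura potentials, II. Different Riccati representatives, arXiv:0910.0639.
\bibitem[IST]{KdV} An inverse scattering transform for KdV with general square-integrable initial data, preprint, arXiv:2612.42381.
\bibitem[Ma]{Ma} V.\,A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, revised edition, AMS Chelsea, 2011.
\bibitem[Re]{Re} C. Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.
\bibitem[Ry]{Ry} A. Rybkin, On the inverse scattering transform for the KdV equation with summable initial data, arXiv:2604.14412.
\bibitem[TT]{TT} T. Tao, C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.
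\bibitem[VY]{VY} A. Volberg, P. Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, \emph{Comm. Math. Phys.} 226 (2002).
\bibitem[We]{We} T. Weidl, On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$, \emph{Comm. Math. Phys.} 178 (1996).
\bibitem[Y1]{Ya82} D.\,R. Yafaev, The low energy scattering for slowly decreasing potentials, \emph{Comm. Math. Phys.} 85 (1982).
\bibitem[Y2]{Ya} D.\,R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.
\end{thebibliography}

\end{document}
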